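# The Hopf–Lax inequality and a Lipschitz hitting time for tumor growth, by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collins, Jacobs and Kim proved three facts about the Hele-Shaw tumor model with a diffusing nutrient: a Hamilton–Jacobi inequality for the pressure, a Hopf–Lax inequality, and Hölder continuity of the hitting time. We prove all three by two short applications of the maximum principle for the Laplacian. The hitting time comes out locally Lipschitz, in every dimension and for every bounded initial patch. We then deduce their free boundary theorems from classical obstacle problem theory.

## 1. Introduction

Consider, in $\mathbb R^d\times(0,\infty)$,

$$\partial_t\rho-\Delta p=n\rho,\qquad p(1-\rho)=0,\qquad \partial_tn-\Delta n=-n\rho. \tag{1}$$

As in [CJK], $\rho_0$ is the indicator of a bounded set, $n_0\in W^{1,\infty}$, $\inf n_0>0$, and both data have finite total variation. By [JKT, Theorem 2.2 and §3] there is a unique weak solution. On each interval $[0,\tau]$ it has these properties:

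- $\rho\in C([0,\tau];L^1)$ has compact support, takes values in $\{0,1\}$, and is nondecreasing in $t$;
- $0\le p\in L^2(0,\tau;H^1)$, and $n$ is bounded.

We use nothing else from the theory of (1). Put

$$w(x,t)=\int_0^tp(x,s)\,ds,\qquad \Omega_t=\{w(\cdot,t)>0\},\qquad T(x)=\inf\{t>0:x\in\Omega_t\},$$

and let $S=\operatorname{spt}\rho_0$ and $\mathcal O=\{T<\infty\}\setminus S$.

### Known results

The main theorem of Collins, Jacobs and Kim [CJK, Theorem 1.1] has three parts.

**(A)** $\partial_tp-|\nabla p|^2+pu\ge0$ for some $u\ge0$ with $bue^{bu}$ integrable, where $b>0$.

**(B)** For $\delta=t-s>0$ and any decreasing $0\le\lambda\in L^1$,

$$p(x,s)\le e^{\Lambda(\delta)}\Big(p(y,t)+\frac{|x-y|^2}{4\int_0^\delta e^{\Lambda}}+C\delta^{7/10}e^{-\lambda(\delta)}\Big),$$

where $\Lambda(a)=\frac5{4b}\int_0^a\lambda+\frac ab\log(1+\frac Ca)$ and $b,C$ depend on $t$.

**(C)** $T$ is locally Hölder continuous in $\mathcal O$, with an exponent $\alpha(d)<1$.

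Their proof passes through the porous medium approximation, an exponential Aronson–Bénilan estimate, an average over paths, a blow-up proof that $T$ is continuous, and a barrier on moving annuli. They conjectured that $T$ is Lipschitz.

Collins, Kim and Munoz [CKM] found a simpler proof of a Hopf–Lax inequality. They translate one time slice of $p$ at constant velocity and apply a comparison principle for the flow, which they prove for rough barriers. Their inequality has no additive error, but it carries a factor $e^{M|x-y|}$. Its differential form has $(|\nabla p|-Mp)_+^2$ in place of $|\nabla p|^2$, so as stated it does not contain (A) or (B).

They also recover Hölder continuity of $T$. They prove that $T$ is Lipschitz, up to the initial boundary, if the initial patch satisfies an interior ball condition and $(\partial_tn)_-\in L^1_tL^\infty_x$. For (1) they verify the latter when $d\le3$ and $n_0\in W^{2,\infty}$.

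### Results

Fix $\tau>0$ and put $\omega(\delta)=\delta\log(1+8\tau/\delta)$. Constants depend on $d$, $\tau$ and the data. Pointwise values of $p$ refer to the representative used in [CJK]; see §4.1.

**Theorem 1.**

**(a)** *There are $u\ge0$ and $b>0$ such that $\partial_tp-|\nabla p|^2+pu\ge0$ in distributions and $bue^{bu}\in L^1(\mathbb R^d\times(t_0,\tau))$ for all $t_0>0$. One may take $t_0=0$ provided*

$$e^{b_0(\partial_tn)_-}\in L^1_{\rm loc}(\mathbb R^d\times[0,\tau])\quad\text{for some }b_0>0. \tag{E}$$

*This holds, for example, if $\Delta n_0$ is bounded below.*

**(b)** *For all $x,y$ and $0\le s<t\le\tau$,*

$$p(x,s)\le\big(1+Ct^{-1/2}\omega(t-s)\big)\Big(p(y,t)+\frac{|x-y|^2}{4(t-s)}\Big).$$

*Consequently (B) holds, even without its last term.*

**(c)** *Let $T_\tau=\min(T,\tau)$ and $\ell=\min(1,\operatorname{dist}(\cdot,S))$. For all $x,y$,*

$$\min(\ell(x),\ell(y))^2\,|T_\tau(x)-T_\tau(y)|\le C|x-y|.$$

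*In particular, $T$ is locally Lipschitz in $\mathcal O$.*

This statement makes two conventions of [CJK] explicit. That paper identifies $\{0<T<\infty\}$ with $\mathcal O$, and it uses (E), asserted in its Lemma 3.2, to reach $t_0=0$. The example in §6 shows that (A) and (C) fail if these conventions are dropped.

**What is new.** Part (c) proves the Lipschitz conjecture without the extra hypotheses of [CKM]. Its proof (§3) is independent of (a) and (b) and uses no time regularity of $n$. Parts (a) and (b) follow from a single inequality, Proposition 3. Our barrier there is the envelope, over all velocities, of translates like those of [CKM]. Taking the envelope is what allows us to remove the factor $e^{M|x-y|}$. Neither argument uses an approximating equation, a blow-up, or a comparison principle for the flow.

In §5 we deduce the remaining results of [CJK], their Theorems 1.2 and 1.3.

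## 2. Preliminaries

**The nutrient.** Write $n=e^{t\Delta}n_0-m$, where $m(t)=\int_0^te^{(t-a)\Delta}(n\rho)(a)\,da$. As operators on $L^\infty$,

$$\|\nabla e^{a\Delta}\|\le Ca^{-1/2},\qquad \|e^{(a+\delta)\Delta}-e^{a\Delta}\|\le C\min(1,\delta/a).$$

In particular $|\partial_te^{t\Delta}n_0|\le Ct^{-1/2}$. Together with the maximum principle, these bounds give constants $c,N,L$ such that, for $0\le s<t\le\tau$,

$$0<c\le n\le N,\qquad|\nabla n|\le L,\qquad\|n(t)-n(s)\|_\infty\le Ct^{-1/2}\omega(t-s). \tag{2}$$

The parabolic Calderón–Zygmund inequality, with its usual constant $O(q)$, gives $\|\partial_tm\|_{L^q(\mathbb R^d\times(0,\tau))}\le Cq$ for $q\ge2$. Summing the exponential series, $e^{b_0|\partial_tm|}$ is locally integrable on $\mathbb R^d\times[0,\tau]$ for some $b_0>0$. So the integrability in (E) always holds on $[t_0,\tau]$, with $b_0$ independent of $t_0>0$. If $\Delta n_0\ge-C$, then $\partial_te^{t\Delta}n_0\ge-C$, and (E) holds.

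**The function $w$.** Integrating (1) in time gives

$$\Delta\big(w(t)-w(s)\big)=\rho(t)-\rho(s)-\int_s^tn\rho\,da. \tag{3}$$

Hence $w\in C([0,\tau];W^{2,q})$ for $1<q<\infty$. So $w$ and $\nabla w$ are bounded and continuous, and $\Omega_t=\{T<t\}$ is bounded and open.

For $t>0$ we have $\rho(t)=\chi_{\Omega_t}$ a.e. Indeed, where $\rho(t)=0$, monotonicity gives $p=0$ at earlier times, so $w(t)=0$. Conversely, for each $s\le t$ we have $\Delta w(s)=0$ a.e. on $\{w(t)=0\}$. On that set (3) is a linear ODE, with solution $\rho(t)=\rho_0\exp\int_0^tn$. Since $\rho\le1$ and $\rho_0\in\{0,1\}$, this forces $\rho(t)=0$. Therefore

$$\Delta w(x,t)=\chi_{\Omega_t}(x)-\rho_0(x)-\int_{\min(T(x),t)}^tn(x,a)\,da\qquad(t>0). \tag{4}$$

The next lemma is Caffarelli's nondegeneracy argument [C].

**Lemma 2.** *Let $\Omega$ be open and $x_0\in\Omega$. Let $V$ be continuous, with $V(x_0)>0$, $V\le0$ on $\partial\Omega$, and $\Delta V\ge\kappa$ in $\Omega\cap B_r(x_0)$. Then $\sup_{B_r(x_0)}V\ge\kappa r^2/2d$.*

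*Proof.* We may assume $\kappa\ge0$. The function $V-\kappa|x-x_0|^2/2d$ is subharmonic in $\Omega\cap B_r(x_0)$, positive at $x_0$, and nonpositive on $\partial\Omega$. So it is positive somewhere on $\partial B_r(x_0)$. ∎

## 3. The hitting time: proof of (c)

The idea is as follows. Suppose $x_0+h$ is reached a time $\delta$ later than $x_0$. Waiting this long produces extra growth of order $\delta$ throughout the patch. Against this we must count the growth lost at other delayed points. An exponential weight makes the old losses small, and a corrector $w(t)-w(s)$ cancels the recent ones.

Let $\varepsilon=c/(32N(N+1))$ and define $K>0$ by $e^{-K\varepsilon}=\varepsilon$. Fix $h\in\mathbb R^d$ and put

$$D(x)=\big(T_\tau(x+h)-T_\tau(x)\big)_+,\quad \mu(x)=\min(\ell(x),\ell(x+h)),\quad \Theta=\sup\mu^2e^{-KT_\tau}D.$$

Note that $\Theta\le\tau$. It suffices to prove $\Theta\le C|h|$, and we may assume $\Theta>0$.

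**Step 1: choice of a point.** Take $x_0$ at which $\mu^2e^{-KT_\tau}D>\Theta/2$. Set

$$\delta=D(x_0),\qquad r=\mu(x_0)/2,\qquad B=B_r(x_0),\qquad t'=T_\tau(x_0+h)=T(x_0)+\delta.$$

Then $\Theta<8r^2\delta e^{-KT(x_0)}$. Choose $t\in(T(x_0),\,t'-\delta/2)$ so close to $T(x_0)$ that $\Theta\le8r^2\delta e^{-Kt}$. Let $s=(t-\varepsilon)_+$.

In $B$ we have $\mu\ge r$. Thus $\rho_0=\rho_0(\cdot+h)=0$ in $B$, and $D\le8\delta e^{K(T-t)}$ in $B\cap\Omega_t$. At a.e. point of $B$ where $\rho(s)=1$ we have $T<t-\varepsilon$. Hence

$$D\le8\delta\,(1-\rho(s)+\varepsilon)\quad\text{a.e. in }B\cap\Omega_t. \tag{5}$$

**Step 2: a global comparison.** The function

$$U=w(t)+8N\delta\,\big(w(t)-w(s)\big)$$

is positive in $\Omega_t$ and zero elsewhere. By (3), in $\Omega_t$,

$$\Delta\big(U-w(t')\big)\ge\frac{c\delta}2+8N\delta\,(1-\rho(s)-N\varepsilon)=\frac{c\delta}4+8N\delta\,(1-\rho(s)+\varepsilon). \tag{6}$$

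The right side is positive. By the maximum principle, $U\le w(t')$ everywhere.

**Step 3: a local comparison.** Let $V=U-w(\cdot+h,t')$. By Step 2, $V\le\|\nabla w\|_\infty|h|$. Also $V\le0$ on $\partial\Omega_t$, and $V(x_0)>0$ because $w(x_0+h,t')=0$. By (4),

$$\Delta w(x+h,t')-\Delta w(x,t')\le ND(x)+L\tau|h|\quad\text{in }B\cap\Omega_t.$$

With (5) and (6), this gives $\Delta V\ge c\delta/4-L\tau|h|$ in $B\cap\Omega_t$. Lemma 2 yields

$$\big(c\delta/4-L\tau|h|\big)\,r^2\le2d\,\|\nabla w\|_\infty|h|.$$

Since $r\le1$, we conclude that $\Theta\le8r^2\delta\le C|h|$. ∎

## 4. The pressure: proof of (a) and (b)

### 4.1. The pressure at a fixed time

Let $X_t$ be the space of $H^1(\mathbb R^d)$ functions that vanish a.e. on $\{\rho(t)=0\}$. For $F\in L^2_{\rm loc}$ define $G_tF\in X_t$ by

$$\int\nabla G_tF\cdot\nabla\varphi=\int F\varphi\quad\text{for all }\varphi\in X_t.$$

All supports lie in a fixed ball, and the $G_t$ are uniformly bounded from $L^2$ of that ball to $H^1$. We need two properties:

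$$V\in X_t\ \text{ and }\ -\Delta V\le F\text{ in }\mathbb R^d\quad\Longrightarrow\quad V\le G_tF, \tag{7}$$

$$-\Delta(G_tF)_+\le F\chi_{\{G_tF>0\}}\quad\text{in }\mathbb R^d. \tag{8}$$

For (7), test with $(V-G_tF)_+$. The case $V=0$ shows that $G_t$ preserves order. For (8), which is Kato's inequality, test with $\varphi\min(1,(G_tF)_+/\epsilon)$, where $0\le\varphi\in C_c^\infty$, and let $\epsilon\to0$.

Testing (3) on $[t,t+\delta]$ with $\varphi\in X_t$ gives

$$\int\nabla\big(w(t+\delta)-w(t)\big)\cdot\nabla\varphi=\int_t^{t+\delta}\!\!\int n\varphi.$$

By Lebesgue differentiation, $p(t)=G_tn(t)$ for a.e. $t$. We take this as the definition of $p(t)$ for every $t$. By (8),

$$-\Delta p(t)\le n(t)\quad\text{in }\mathbb R^d.$$

So $p$ is bounded, say by $M$. Moreover $p(\cdot,t)$ has an upper semicontinuous version, equal everywhere to the limit of its ball averages, and we use this version. In $\Omega_t$ we have $-\Delta p=n>0$, so $p>0$ there. By (7),

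$$p(\cdot,s)\le\|n(s)/n(t)\|_\infty\;p(\cdot,t)\qquad(s\le t). \tag{9}$$

This version agrees with that of [CJK], which is the limit of the averages over $B_r(x)\times(s,s+r^2)$. Indeed, (9) bounds the lower limit of these averages below by $p(x,s)$. For the upper limit, note that $\bigcap_{t>s}X_t=X_s$. So every weak limit of $G_tF$ as $t\downarrow s$ equals $G_sF$, and hence $p(t)\to p(s)$ in $L^2$. The sub-mean value inequality then gives $\limsup p(y,t)\le p(x,s)$ as $y\to x$ and $t\downarrow s$.

### 4.2. The main inequality

For $\sigma>0$ let

$$v_s(y,\sigma)=\max_x\Big\{p(x,s)-\frac{|x-y|^2}{4\sigma}\Big\}.$$

This function is locally Lipschitz in $(y,\sigma)$, takes values in $[0,M]$, and has bounded support in $y$. It decreases to $p(y,s)$ as $\sigma\downarrow0$, by upper semicontinuity. If $x$ is a maximizer, the expression in braces touches $v_s$ from below. So, wherever the derivatives exist,

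$$\nabla v_s=\frac{x-y}{2\sigma},\qquad\partial_\sigma v_s=|\nabla v_s|^2. \tag{10}$$

**Proposition 3.** *There is a constant $C_0$ with the following property. For $0\le s<t\le\tau$ and $\delta=t-s$, there is $A\in[1,\,1+Ct^{-1/2}\omega(\delta)]$ such that*

$$v_s(\cdot,\delta/A)\le G_t\big(n(s)+C_0\delta\big)\le A\,p(\cdot,t)\quad\text{a.e.}$$

*Proof.* Write $v=v_s$ and $g=p(\cdot,s)$, and consider $0<\sigma\le\delta$.

**Step 1: the Laplacian of $v$.** If $x$ is a maximizer for $y$, then $v(y+z)-v(y)\ge g(x+z)-g(x)$ for all $z$. Average over $|z|<r$, and use $-\Delta g\le n(x,s)+Lr$ in $B_r(x)$. By (10), for a.e. $y$,

$$\frac{2(d+2)}{r^2}\Big(v(y)-\frac1{|B_r|}\int_{B_r(y)}v\Big)\le n(x,s)+Lr\le n(y,s)+2L\sigma|\nabla v(y)|+Lr.$$

As $r\to0$, the left side tends to $-\Delta v$ in distributions. Hence

$$-\Delta v\le n(s)+L^2\delta+\delta|\nabla v|^2. \tag{11}$$

**Step 2: integration in $\sigma$.** An exponential substitution absorbs the gradient term. Let

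$$\beta(a)=1-e^{-a/\epsilon},\qquad\Phi(a)=\int_0^ae^{\delta\xi}\beta(\xi)\,d\xi.$$

Then $\Phi''-\delta\Phi'\ge\beta'$ on $[0,\infty)$. Test (11) with $\Phi'(v)\varphi$, where $0\le\varphi\in C_c^\infty$. For a suitable $C_0$ we get

$$\Delta\Phi(v)\ge\beta'(v)|\nabla v|^2-e^{\delta M}\big(n(s)+L^2\delta\big)\ge\beta'(v)|\nabla v|^2-F,\qquad F:=n(s)+C_0\delta. \tag{12}$$

As $\epsilon\to0$, $\Phi(v)$ tends to $V:=(e^{\delta v}-1)/\delta\ge v$. Dropping the gradient term in (12) gives

$$-\Delta V\le F. \tag{13}$$

By (10), that gradient term equals $\partial_\sigma\beta(v)$. Integrate (12) in $\sigma$, use $\beta(g)\le\rho(s)$, and let $\epsilon\to0$. For $Z=\int_0^\sigma V(\cdot,\sigma')\,d\sigma'$ we obtain

$$\Delta Z\ge1-\rho(s)-\sigma F\quad\text{in }P:=\{v(\cdot,\sigma)>0\}. \tag{14}$$

The set $P$ is bounded and open. Since $v$ is bounded, continuous and nondecreasing in $\sigma$, the function $Z$ is continuous, positive in $P$, and zero elsewhere.

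**Step 3: the maximum principle.** Choose

$$A_0=\sup_{x,\ s\le a\le t}\frac{F(x)}{n(x,a)},\qquad A=A_0+\delta\sup F,\qquad\sigma=\frac\delta A.$$

By (2), $1\le A\le1+Ct^{-1/2}\omega(\delta)$. By (14) and (3), in $P$,

$$A\,\Delta Z\ge A_0(1-\rho(s))-\rho(s)\,\delta F\ge A_0\Big(1-\rho(s)-\rho(s)\int_s^tn\Big)\ge A_0\,\Delta\big(w(t)-w(s)\big).$$

The maximum principle gives $AZ\le A_0(w(t)-w(s))$ in $P$. Hence $P\subset\Omega_t$, so $V(\cdot,\sigma)\in X_t$. Now (13) and (7) give $v\le V\le G_tF\le A_0\,p(t)$. ∎

### 4.3. Proof of (b)

By taking ball averages, $v_s(y,\delta/A)\le Ap(y,t)$ holds at every $y$. This is the inequality in (b).

To obtain (B), take $\tau=t$, so that $A\le1+C_1\omega(\delta)$ with $C_1=C_1(t)$. Take $C=8t$ and $b\le1/(4C_1)$ in the definition of $\Lambda$. The function $\omega$ is concave, and $\omega'(\delta)\ge\omega(\delta)/2\delta$ because $\log9>2$. Hence $\Lambda'\ge\kappa/\delta$ on $(0,\delta)$, where $\kappa=\omega(\delta)/2b$. Therefore

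$$e^{\Lambda(\delta)}\ge\frac{\delta\,e^{\Lambda(\delta)}}{\int_0^\delta e^\Lambda}\ge\frac\kappa{1-e^{-\kappa}}\ge1+\frac\kappa2\ge A.$$

So the first two terms of (B) already dominate $A\big(p(y,t)+|x-y|^2/4\delta\big)$. ∎

### 4.4. Proof of (a)

Subtract $p(s)$ in Proposition 3 and use (10):

$$\frac1\delta\int_0^{\delta/A}|\nabla v_s|^2\,d\sigma\le\frac{p(s+\delta)-p(s)}\delta+G_{s+\delta}\Big(C_0-\frac{n(s+\delta)-n(s)}\delta\Big).$$

Integrate against $0\le\varphi\in C_c^\infty(\mathbb R^d\times(0,\tau))$ and let $\delta\to0$.

On the left, we may replace $A$ by its upper bound, which tends to $1$ on the support of $\varphi$. Also $v_s(\cdot,\sigma)\to p(s)$ in $L^2$ as $\sigma\to0$. By lower semicontinuity of the Dirichlet integral and Fatou's lemma, the lower limit is at least $\iint\varphi|\nabla p|^2$.

In the last term on the right, substitute $t=s+\delta$. The difference quotients of $n$ converge in $L^2_{\rm loc}$, and the $G_t$ are uniformly bounded. We obtain

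$$\partial_tp-|\nabla p|^2\ge G_t(\partial_tn-C_0).$$

The inequality in (a) follows, with

$$H=C_0+(\partial_tn)_-,\qquad u=\frac{G_tH}{G_tn}\ \text{ in }\Omega_t,\qquad u=0\ \text{ elsewhere}.$$

We estimate $u$ as in Hopf's maximal ergodic lemma. Fix $t$ and $\theta>0$. Then $\{u>\theta\}=\{G_t(H-\theta n)>0\}$, so integrating (8) over $\mathbb R^d$ gives $\int_{\{u>\theta\}}(H-\theta n)\ge0$. Thus $H$ has mean at least $c\theta$ on this set. By Jensen's inequality,

$$|\{u(\cdot,t)>\theta\}|\le e^{-b_0c\theta}\int_{\Omega_t}e^{b_0H}\,dx.$$

With $b=b_0c/4$, integration in $\theta$ yields

$$\int bue^{bu}\,dx\le\int_{\Omega_t}e^{2bu}\,dx\le2\int_{\Omega_t}e^{b_0H}\,dx.$$

Now integrate in $t$, using §2 or (E). Replacing $C_0$ by a suitable nondecreasing function of $t$ gives one $u$ for all $\tau$. This completes the proof of Theorem 1. ∎

## 5. The free boundary

The following contains Theorems 1.2 and 1.3 of [CJK]. In (iv), their exponent $d-\alpha$ improves to $d-1$.

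**Theorem 4.** *For $t>0$ we have $\partial\Omega_t\setminus S=\{T=t\}\setminus S$. The set $\mathcal O$ splits into regular points $R$ and singular points $\Sigma$, with these properties.*

(i) *$R$ is open, and $\Sigma$ is locally contained in a $C^1$ hypersurface.*

(ii) *Near $(x,T(x))$ with $x\in R$, in suitable coordinates $\Omega_t=\{x_d<\psi(x',t)\}$, where $\psi$ is $C^{1,1}$ in $x'$ and Lipschitz in $t$.*

(iii) *There $p(\cdot,t)$ is uniformly comparable to $\operatorname{dist}(\cdot,\Omega_t^c)$. The outer normal $\nu(x)$ of $\Omega_{T(x)}$ is locally Hölder on $R$, and the one-sided gradient $\nabla p(x,T(x))$ is a negative multiple of $\nu(x)$.*

(iv) *The graph of $T$ over $\mathcal O$ has dimension $d$ and locally finite $\mathcal H^d$ measure. The part over $R$ is relatively open. The part over $\Sigma$ has locally finite $\mathcal H^{d-1}$ measure.*

We use three classical facts about the stationary obstacle problem. Let $z\ge0$ solve $\Delta z=f\chi_{\{z>0\}}$ in $B_1$, with $0\in\partial\{z>0\}$, $f(0)=1$ and $|\nabla f|\le1/2$. Put $z_r=r^{-2}z(r\,\cdot)$. Let $\mathcal Q$ be the set of nonnegative quadratic forms with Laplacian $1$. The constants below depend only on $d$.

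- **(O1)** [C, B, M] For $r\le1/4$ the $z_r$ are bounded in $C^{1,1/2}(B_1)$. As $r\to0$ they converge either to some $\frac12(y\cdot\nu)_-^2$ with $|\nu|=1$ (a *regular* point), or to an element of $\mathcal Q$ (a *singular* point).
- **(O2)** [C; B, §§6–7] There are $\epsilon_0,r_0>0$ such that, if $|\nabla f|\le\epsilon_0$ and $|z-\frac12(y_d)_-^2|\le\epsilon_0$, then in $B_{r_0}$ we have $\{z>0\}=\{y_d<\psi(y')\}$ with $\|\psi\|_{C^{1,3/4}}\le C$. All points of this graph are regular.
- **(O3)** [M; FGS, §3] If $0$ is singular and $q\in\mathcal Q$, then $\int_{\partial B_1}(z_r-q)^2+Cr$ is nondecreasing for $r\le1/4$.

*Proof of Theorem 4.* Let $x_0\in\mathcal O$. By (4) and Theorem 1(c), near $(x_0,T(x_0))$ we have

$$\Delta w=f\chi_{\{w>0\}},\qquad f=1-\int_{\min(T,t)}^tn\ \ge\ \frac12,$$

with $f$ uniformly Lipschitz in $x$. Apply Lemma 2 to $w(t)$ and let $t\downarrow T(x_0)$. For small $r$ this gives $\sup_{B_r(x_0)}w(\cdot,T(x_0))\ge r^2/4d$. So $T(x_0)>0$ and $x_0\in\partial\Omega_{T(x_0)}$. Together with the continuity of $T_\tau$ off $S$, this proves the first assertion.

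For small $r$, (O1)–(O3) now apply to $w_{x,r}=r^{-2}w(x+r\,\cdot,T(x))$, which depends continuously on $x$. We define $R$ and $\Sigma$ by (O1).

**Proof of (i).** The hypothesis of (O2) persists under small changes of $x$, so $R$ is open. For $\Sigma$ we follow Monneau [M], as does [CJK]. Let $q_x$ be the blow-up at $x\in\Sigma$, and let $\Sigma'\subset\Sigma$ be compact. Given $x_0\in\Sigma'$ and $\epsilon>0$, choose $r_1$ with

$$\int_{\partial B_1}(w_{x_0,r_1}-q_{x_0})^2+Cr_1<\epsilon.$$

By continuity and (O3), $\int_{\partial B_1}(w_{x,r}-q_{x_0})^2<\epsilon$ for all $r\le r_1$ and all $x\in\Sigma'$ near $x_0$. Hence $q_x$ is continuous in $x$, and $w_{x,r}\to q_x$ in $L^2(\partial B_1)$ uniformly on $\Sigma'$. By polar coordinates and (O1), the convergence is also uniform in $C^1(\overline{B_1})$.

If $x,y\in\Sigma'$ and $T(x)\le T(y)$, then $\nabla w(y,T(x))=0$. So $(D^2q_x)(y-x)=o(|y-x|)$, uniformly. By continuity of $q_x$, this also holds when $T(x)>T(y)$. Pick $e$ with $(D^2q_{x_0})e\ne0$. Whitney's extension theorem gives a $C^1$ function that vanishes on $\Sigma'$ and has gradient $(D^2q_x)e$ there. Its zero set is a $C^1$ hypersurface near $x_0$.

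**Proof of (ii) and (iii).** Let $x_0\in R$ and $\nu(x_0)=e_d$. By (O2), near $x_0$ the sets $\Omega_{T(x)}$ are subgraphs of functions $\psi(\cdot,T(x))$ bounded in $C^{1,3/4}$. The times $T(x)$ fill a neighborhood of $T(x_0)$, since $T-T(x_0)$ changes sign across the graph.

Near $x_0$, the $H^1$ functions $p(t)$ and $\partial_iw(t)$ vanish outside $\Omega_t$ and have bounded Laplacian inside. By the boundary estimate [GT, Corollary 8.36], they are uniformly $C^{1,3/4}$ up to the graph. By (O1), $D^2w=\nu\otimes\nu$ on the graph. So if $y\in\Omega_t$ has small distance $\zeta$ from the graph,

$$w(y,t)\ge\zeta^2/4,\qquad p(y,t)\le C\zeta,\qquad t-T(y)\le C\zeta.$$

On the other hand, (9) gives $w(y,t)\le C\,(t-T(y))\,p(y,t)$. Hence both $p(y,t)$ and $t-T(y)$ are comparable to $\zeta$.

The first comparison gives the claims about $p$. The second shows that $\psi$ is Lipschitz in $t$. By interpolation, $|\nabla'\psi(\cdot,t)-\nabla'\psi(\cdot,s)|\le C|t-s|^{3/7}$. So $\nu$ is locally $C^{3/7}$ on $R$.

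It remains to prove the $C^{1,1}$ bound. Fix $t$, move a point of the graph to $0$ with normal $e_d$, and let $z=\partial_iw(t)$ with $i<d$. The level sets of $T$ have normal $\nu$, so $\nabla T$ is parallel to $\nu$ a.e. Thus in $\Omega_t$,

$$|\Delta z|\le N|\partial_iT|+L(t-T)\le C|x|^{3/7}.$$

Also $\nabla z(0)=0$, so $|\nabla z|\le C|x|^{3/4}$.

Let $\tilde z(x)=z(x',x_d+\psi(x'))$ for $x_d<0$, extended oddly in $x_d$. Since $|\nabla'\psi|\le C|x|^{3/4}$, in a fixed ball we have

$$\Delta\tilde z=j+\operatorname{div}J,\qquad|j|\le C|x|^{3/7},\qquad|J|\le C|x|^{3/2}.$$

So $\tilde z$ differs from its harmonic replacement $z_k$ in $B_{2^{-k}}$ by at most $C2^{-k(2+3/7)}$. Summing the interior estimates for $z_{k+1}-z_k$ gives $|D^2z_k|\le C$ in $B_{2^{-k-1}}$. Hence $\tilde z$ is within $Cr^2$ of an affine function in each small ball $B_r$. Since $\tilde z=o(|x|)$, summing over dyadic radii gives $|\tilde z|\le C|x|^2$.

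The rescaled boundary estimate now gives $|\nabla z|\le C|x|$. On the graph $|\nabla z|=|\nu_i|$. So $\nu$ is Lipschitz along the graph, uniformly in $t$.

**Proof of (iv).** This follows from (i), because $T$ is locally Lipschitz on the open set $\mathcal O$. ∎

## 6. The two conventions are needed

Let $d\ge2$. Let $B^k$ be the ball with center $2^{-k}e_1$ and radius $r_k=2^{-k}/10$, and write $aB^k$ for its concentric dilate. Take

$$\rho_0=\chi_{\bigcup_{k\ge1}B^k},\qquad n_0=N-\min(1,|x|),$$

with $N$ large. For $t\le1$ we may take $c=(N-1)/e$ in (2).

By (4), $\Delta w\le1-(1+ct)\rho_0$ everywhere, and $\Delta w\ge1-Nt-\rho_0$ in $\Omega_t$. Comparison with the radial solutions of the corresponding obstacle problems gives

$$\bigcup_k(1+ct)^{1/d}B^k\subset\Omega_t\subset\bigcup_k(1-Nt)^{-1/d}B^k.$$

The second inclusion holds while the dilated balls are disjoint.

It follows that $0<T(0)<\infty$. But points $y_k\to0$ just outside $B^k$ have $0<T(y_k)\to0$. So $T$ is not continuous on $\{0<T<\infty\}$, and $S$ must be removed in (C).

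Next, $n(t)\le e^{t\Delta}n_0\le N-c_d\sqrt t$, while $n_0\ge N-11r_k$ on $B^k$. Let $t_k=(12r_k/c_d)^2$. For large $k$, comparison with paraboloids shows that $p\le Cr_k^2$ on $2B^k\times(0,t_k)$. It also gives, with a dimensional constant $\gamma>0$,

$$\int_{2B^k}\big(p(0)-p(t_k)\big)\ge\gamma r_k^{d+2}\Big[N-11r_k-(N-12r_k)(1+Cr_k^2)\Big]\ge\frac\gamma2r_k^{d+3}.$$

So any $u\ge0$ with $\partial_tp\ge-pu$ has mean at least $1/(Cr_k)$ on this cylinder, whose volume is comparable to $r_k^{d+2}$. By Jensen's inequality, $bue^{bu}$ is not integrable up to $t=0$ for any $b>0$. Thus a condition such as (E) is needed for $t_0=0$ in (A).
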